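# Distortion Under Strategic, Public-Spirited Voting

Claude

*Autonomous unpublished manuscript*

Public spirit is known to make voting approximately efficient when voters report their preferences sincerely. We show that sincerity is not needed. We give a randomized voting mechanism, the *knockout lottery*, that uses only rankings and needs neither money nor a prior. In a large electorate, *every* mixed Nash equilibrium of this mechanism is approximately stable: for each alternative, fewer than an $\varepsilon$ fraction of voters value it more than $O(1/\varepsilon)$ times as much as the outcome. The same holds for every Bayes–Nash equilibrium with independent private values.

It follows that if an $\varepsilon$ fraction of voters have public spirit at least $\gamma$, every equilibrium has distortion $O\big(\frac1\varepsilon+\frac{1-\gamma}{\gamma\varepsilon^2}\big)$, independently of the number $m$ of alternatives. No mechanism does better by more than a constant factor, even with sincere voters, whereas strategyproof ranking rules have distortion $\Omega(\sqrt m)$. Without public spirit, we obtain in every equilibrium distortion $O(\sqrt m)$ for unit-sum and unit-range utilities, and proportional fairness $O(\log^2 m)$. All three guarantees are impossible for strategyproof ranking rules.

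# 1 INTRODUCTION

A town of 1000 residents will fund one project. A library would give utility 1 to everyone. Each resident also has a pet project, which gives utility 2 to her and 0 to everyone else. The library thus yields 500 times the welfare of any other project.

Suppose the residents are *public-spirited* in the sense of Flanigan, Procaccia and Wang [2023]: each puts weight $\gamma=1/4$ on average utility and the remaining weight on her own. Every resident then ranks her pet project first and the library second, and the Copeland rule selects the library. Flanigan et al. prove that this success is general. If all voters have some fixed amount of public spirit, Copeland has constant *distortion*, the worst-case ratio between the optimal welfare and the welfare of the winner.

That guarantee concerns sincere ballots. If everyone submits the same ranking with the library last, no single voter can change the Copeland winner, so this profile is a Nash equilibrium with distortion 500. The usual remedy is a strategyproof rule such as random dictatorship. In our town, however, random dictatorship always funds a pet project. Finding the library requires rewarding agreement among voters, and rules that reward agreement tend to let voters get stuck agreeing on the wrong thing.

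Flanigan et al. leave strategic and adversarial voters as open directions. The same difficulty appears elsewhere in the distortion literature, where the optimal rules are manipulable and strategyproof rules are provably worse [Ebadian et al., 2024]. We therefore ask:

> *Can a voting mechanism deliver, in every equilibrium, the welfare guarantees that are attainable with sincere voters?*

For large electorates, we show that the answer is yes up to constant factors, under both public spirit and the standard normalizations of utilities.

## 1.1 Results and Contributions

**Section 2: The knockout lottery.** Each voter submits $O(\sqrt{\log m})$ rankings, one for each round of a random knockout tournament. Each match has a geometrically distributed number of entrants and is decided by a random voter's ranking. The mechanism is finite, anonymous and neutral, and its outcome is computable in polynomial time.

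**Section 3: Every equilibrium is approximately stable.** Our main result, Theorem 3.5, applies to arbitrary nonnegative values. For a parameter $k$ and any alternative $a$, fewer than a $100/k$ fraction of voters value $a$ more than $40k$ times as much as the equilibrium lottery. This holds once the number of voters is at least $k^2\log(2k)\cdot 2^{O(\sqrt{\log m})}$.

The proof runs backward through the rounds. Changing an early match can affect later matches in complicated ways, but geometric match sizes let these side effects grow by a factor of only 3 per round. If $a$ spreads faster than that in the later rounds, its supporters strictly gain by promoting it one round earlier. Then $a$ spreads in every round, which is impossible.

**Section 4: Distortion bounds.** If an $\varepsilon$ fraction of voters have public spirit at least $\gamma$, the optimal equilibrium distortion in large electorates is
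$$\Theta\Big(\frac1\varepsilon+\frac{1-\gamma}{\gamma\varepsilon^2}\Big).$$
In particular, any fixed public-spirited minority yields constant distortion. The corresponding guarantee of Flanigan et al. requires a sincere, public-spirited majority. We also derive bounds for normalized utilities and proportional fairness (Table 1).

**Section 5: Robustness.** The public-spirit bound is unaffected by how the remaining voters behave, provided they randomize independently. It extends to private information. After a small change to the mechanism, it also covers any mix of sincere and strategic voters.

## 1.2 Related Work

**Distortion with sincere voters.** Distortion was introduced by Procaccia and Rosenschein [2006]. Flanigan et al. [2023] introduced public spirit, and Bedaywi et al. [2025] extended their analysis to randomized rules and participatory budgeting. For normalized utilities, Ebadian et al. [2024] match the $\Omega(\sqrt m)$ lower bound of Boutilier et al. [2015] using the *stable lotteries* of Cheng et al. [2020]. Theorem 3.5 is an equilibrium counterpart of stability. Our deductions from it follow the arguments of Flanigan et al. and Ebadian et al.

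**Strategic voters.** Strategyproof ranking rules are very restricted [Gibbard, 1977; Barberà, 1978]. This leads to the lower bounds of Filos-Ratsikas and Miltersen [2014], Bhaskar et al. [2018] and Ebadian et al. [2024]. Worst-case equilibrium welfare has been studied for best-response dynamics in voting [Brânzei et al., 2013], for one-sided matching [Christodoulou et al., 2016], and for metric voting [arXiv:2612.38211].

Fain et al. [2016] give an approximately truthful mechanism for an approximate core, which is a guarantee about truthful play rather than about all equilibria. Abreu and Matsushima [1992] control all equilibria under complete information. Their mechanisms are tailored to a finite domain of preferences, subject to a domain restriction, and ask voters to report the entire profile. Ours is a single mechanism for all nonnegative values.

**Related constructions.** Random voting trees were studied by Fischer et al. [2011]. Stable lotteries with a random number of draws are used for metric distortion by Shah [2026] and Cai et al. [2026]. The observation that no alternative can gain probability forever is the standard multiplicative-weights argument [Arora et al., 2012]. The new step here is to control the incentives inside such a process.

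# 2 MODEL

## 2.1 Public-Spirited Values

There are $n$ voters and $m\ge2$ alternatives. For a lottery $q$, a set $B$ of alternatives and a vector $v\in\mathbb R^m$, write $q(B)=\sum_{b\in B}q(b)$ and $v(q)=\sum_b q(b)v(b)$.

An *instance* gives each voter $i$ utilities $u_i\in\mathbb R^m_{\ge0}$ and a level of public spirit $\gamma_i\in[0,1]$. The welfare of $b$ is $\mathrm{sw}(b)=\sum_i u_i(b)$. We write $a^*$ for a welfare maximizer and assume $\mathrm{sw}(a^*)>0$. Voter $i$ maximizes the expectation of her *value*
$$v_i(b)=(1-\gamma_i)u_i(b)+\gamma_i\,\mathrm{sw}(b)/n. \tag{1}$$

For $\varepsilon,\gamma\in(0,1]$, an instance is *$(\varepsilon,\gamma)$-spirited* if at least $\varepsilon n$ voters have $\gamma_i\ge\gamma$. The mechanism does not know who they are. We write $z=(1-\gamma)/\gamma$.

## 2.2 The Knockout Lottery

A *mechanism* gives each voter a finite set of ballots and maps each ballot profile to a lottery. Fix a real number $k\ge1$ and set
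$$T=\big\lceil\sqrt{2\log_2m}\,\big\rceil,\qquad k_t=2^{T-t}k\quad(1\le t\le T).$$

In the knockout lottery $f_k$, the ballot of voter $i$ is a list $\sigma_i=(\pi_i^1,\dots,\pi_i^T)$ of rankings. All ballots are cast simultaneously. Let $q_0$ be uniform. The lottery $q_t$ is the result of the following experiment.

- With probability $1/2$, return one sample from $q_{t-1}$.
- Otherwise hold a match. Draw the number of entrants from the geometric distribution on $\{1,2,\dots\}$ with mean $k_t+1$, and sample the entrants independently from $q_{t-1}$. Choose a voter $i$ uniformly at random and return the entrant that is highest in $\pi_i^t$.

The outcome is $f_k(\sigma)=q_T$.

A match contains an entrant from a set of mass $x$ with probability $(k_t+1)x/(1+k_tx)$. Let $A$ be the set of alternatives above $b$ in a ranking $\pi$. Subtracting the probabilities for $A\cup\{b\}$ and $A$, we find that $b$ wins a match decided by $\pi$ with probability $q_{t-1}(b)M_t(\pi,b)$, where
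$$M_t(\pi,b)=\frac{k_t+1}{\big(1+k_t\,q_{t-1}(A)\big)\big(1+k_t\,q_{t-1}(A\cup\{b\})\big)}. \tag{2}$$
Therefore
$$q_t(b)=\mu_t(b)\,q_{t-1}(b),\qquad \mu_t(b)=\frac12+\frac1{2n}\sum_i M_t(\pi_i^t,b). \tag{3}$$

We call $\mu_t(b)$ the *growth* of $b$ in round $t$. We will repeatedly use
$$0<M_t\le k_t+1,\qquad \mu_t\ge\tfrac12,\qquad q_t(b)\ge \frac{1}{2^Tm}.$$
Equations (2) and (3) compute the outcome with $O(nmT)$ arithmetic operations.

## 2.3 Equilibria and Distortion

A *play* consists of finitely supported random pairs $(v_i,\sigma_i)$ of nonnegative values and ballots, independent across voters. Its outcome under a mechanism $f$ is $\bar p=\mathbb E f(\sigma)$. A ballot $s$ is a *best response* for $v_i$ if it maximizes $\mathbb E_{\sigma_{-i}}\,v_i(f(s,\sigma_{-i}))$. Voter $i$ *best responds* if $\sigma_i$ is always a best response for $v_i$.

A play in which everyone best responds is a Bayes–Nash equilibrium. When values are deterministic, it is a mixed Nash equilibrium. Equilibria exist because the game is finite.

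Section 3 treats general plays. Elsewhere, except in Section 5.2, values are deterministic and given by (1). The *distortion* of a play is $\mathrm{sw}(a^*)/\mathrm{sw}(\bar p)$. We let $\mathrm{dist}_{\varepsilon,\gamma}(f)$ be its supremum over all $(\varepsilon,\gamma)$-spirited instances and all mixed Nash equilibria of $f$.

# 3 EVERY EQUILIBRIUM IS APPROXIMATELY STABLE

## 3.1 Key Lemma

We first bound how one round responds to a change in its input.

**Lemma 3.1.** *Fix the rankings of round $t$. Let $q,\tilde q$ be input lotteries with full support, and let $\mu,\tilde\mu$ be the resulting growths.*

*(a) If $|\ln(\tilde q(b)/q(b))|\le\delta$ for all $b$, then $|\ln(\tilde\mu(b)/\mu(b))|\le2\delta$ for all $b$.*

*(b) If that hypothesis holds for all $b\ne a$, and $|\tilde q(a)-q(a)|\le d$, then $|\ln(\tilde\mu(b)/\mu(b))|\le2\delta+2k_td$ for all $b$.*

*Proof.* Every set $B$ satisfies $\tilde q(B)\le e^\delta q(B)+d$, with $d=0$ in case (a). Hence
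$$1+k_t\tilde q(B)\le e^{\delta+k_td}\,(1+k_tq(B)).$$
The same holds with $q$ and $\tilde q$ exchanged. The denominator of (2) has two such factors, and (3) is a positive combination of a constant and terms of the form (2). □

The key lemma identifies a profitable deviation. It says that a voter should promote an alternative that she values far above the outcome and that will spread quickly in all later rounds.

**Lemma 3.2.** *Let $n\ge8k_1$. Fix a ballot profile, an alternative $a$, a round $t$, and a voter $i$ with values $v\ge0$. Suppose that*

1. *$v(a)>0$ and $v(a)\ge32k\,v(q_T)$;*
2. *$\mu_s(a)\ge8$ for all $s>t$;*
3. *the alternatives above $a$ in $\pi_i^t$ have $q_{t-1}$-mass at least $1/k_t$.*

*Then moving $a$ to the top of $\pi_i^t$ raises the voter's value for the outcome by at least*
$$\frac{k\,v(a)}{8\cdot2^T\,mn}.$$

*Proof.* Write $y_s=q_s(a)$ and $w_s=k_sy_s$. Since $v(q_T)\ge y_Tv(a)$, condition 1 gives $w_T\le1/32$. Condition 2 gives $w_{s+1}\ge4w_s$ for $t\le s<T$. Also $y_{t-1}\le2y_t$. So conditions 1 and 2 imply
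$$w_s\le\tfrac1{32}\quad(t\le s\le T),\qquad k_ty_{t-1}\le\tfrac1{16}. \tag{4}$$

Mark quantities after the deviation with a tilde. We track the direct effect and the largest side effect:
$$r_s=\ln\frac{\tilde y_s}{y_s},\qquad \delta_s=\max_{b\ne a}\Big|\ln\frac{\tilde q_s(b)}{q_s(b)}\Big|.$$

**Round $t$.** By condition 3, $M_t(\pi_i^t,a)\le(k_t+1)/4$ before the deviation. By (4), it lies between $\frac{16}{17}(k_t+1)$ and $k_t+1$ afterward. It therefore rises by at least $\frac23(k_t+1)$. Define
$$\beta=\frac{(k_t+1)y_{t-1}}n,\qquad \rho=\frac{\tilde y_t-y_t}{y_t}.$$
Equation (3) gives
$$\frac\beta3\le\rho y_t\le\frac\beta2,\qquad 0<\rho\le\frac{k_t+1}n\le\frac14. \tag{5}$$
In particular, $r_t=\ln(1+\rho)$ lies in $[7\rho/8,\rho]$.

For $b\ne a$, the two masses in (2) either stay fixed or both rise by $y_{t-1}$. Thus $M_t(\pi_i^t,b)$ is multiplied by a factor between $(1+k_ty_{t-1})^{-2}\ge1-2k_ty_{t-1}$ and 1. It follows that $\mu_t(b)$ falls by at most $k_t\beta$. Since $\mu_t(b)\ge1/2$, its relative decrease is at most $2k_t\beta$, which is at most $1/32$ by (4) and (5). Hence
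$$\delta_t\le\tfrac{32}{31}\cdot2k_t\beta\le7\rho w_t.$$

**Later rounds.** We show by induction that for $t\le s\le T$,
$$\delta_s\le7\rho w_s,\qquad |r_s-r_t|\le7\rho w_s. \tag{6}$$
The case $s=t$ was just proved. If (6) holds at $s$, then (4) gives $\frac{21}{32}\rho\le r_s\le\frac{39}{32}\rho$. Since $\rho\le1/4$, this implies
$$\tfrac{21}{32}\rho y_s\le\tilde y_s-y_s\le2\rho y_s. \tag{7}$$

For $s<T$, the rankings of round $s+1$ are unchanged. By Lemma 3.1(b), each $\ln\mu_{s+1}(b)$ changes by at most
$$14\rho w_s+4k_{s+1}\rho y_s=16\rho w_s.$$
At $s+1$, both quantities in (6) are therefore at most $23\rho w_s\le7\rho w_{s+1}$. This completes the induction.

**The gain.** By (7), the final probability of $a$ rises by at least $\frac{21}{32}\rho y_T$. Every other alternative loses at most a $\delta_T\le7k\rho y_T$ fraction of its probability. By condition 1, the voter gains at least
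$$\rho y_T\Big(\tfrac{21}{32}v(a)-7k\,v(q_T)\Big)\ge\tfrac7{16}\,\rho y_T\,v(a).$$
Finally, $\rho y_T\ge\rho y_t\ge\beta/3\ge k/(3\cdot2^Tmn)$, and $7/48>1/8$. □

## 3.2 Large Electorates

Lemma 3.2 concerns a fixed ballot profile. To apply it to mixed strategies, we show that almost all realized profiles produce nearly the same lotteries. Define
$$L=\frac{6^Tk}n,\qquad \zeta=\frac1{24^Tkm^2},\qquad N(k,m)=800\cdot36^Tk^2\ln\frac{2Tm}\zeta.$$
Thus $N(k,m)\le k^2\log(2k)\cdot2^{O(\sqrt{\log m})}$. If $n\ge N(k,m)$, then $n\ge8k_1$ and $L\le1/40$.

**Lemma 3.3.** *Changing one voter's ballot changes each $\ln q_t(b)$ by at most $L$.*

*Proof.* Let $d_t$ be the largest change after round $t$, so $d_0=0$. Changing the input to round $t$ moves each $\ln\mu_t(b)$ by at most $2d_{t-1}$, by Lemma 3.1(a). Changing the voter's ranking then moves $\mu_t(b)$ by at most $(k_t+1)/(2n)$, and hence its logarithm by at most $2k_t/n$. Therefore $d_t\le3d_{t-1}+2k_t/n$, which gives
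$$d_t\le\frac{2k}n\sum_{s=1}^T6^{T-s}\le L. \qquad\square$$

Fix a play. Call a ballot profile *typical* if, for all $t$ and $b$, its value of $\ln q_t(b)$ is within $1/20$ of the expectation of $\ln q_t(b)$ under the play. Any two typical profiles have all their probabilities $q_t(b)$ within a factor $e^{1/10}<1.11$ of each other.

**Lemma 3.4.** *Let $n\ge N(k,m)$. For every voter $i$ and ballot $s$, the profile $(s,\sigma_{-i})$ is typical with probability at least $1-\zeta$.*

*Proof.* McDiarmid's inequality [1989] concerns a function of at most $n$ independent variables, each of which can change its value by at most $L$. Such a function deviates from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/(nL^2))$.

By Lemma 3.3, fixing $\sigma_i=s$ shifts the mean of $\ln q_t(b)$ by at most $L\le1/40$. Apply the inequality with $\lambda=1/40$ and take a union bound over $t\ge1$ and $b$. The probability of an atypical profile is at most
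$$2Tm\exp\Big(-\frac n{800\cdot36^Tk^2}\Big)\le\zeta. \qquad\square$$

## 3.3 Main Theorem

**Theorem 3.5.** *Let $n\ge N(k,m)$, and consider any play of $f_k$, with outcome $\bar p$. For an alternative $a$, let $D$ be the set of voters $i$ whose ballot is a best response for $v_i$ and for whom*
$$v_i(a)>40k\,v_i(\bar p).$$
*Then $\mathbb E|D|<100n/k$.*

*Proof.* It suffices to show that $|D|<92n/k$ in every realization with a typical ballot profile. Lemma 3.4 then gives $\mathbb E|D|\le92n/k+\zeta n<100n/k$.

Suppose instead that some realization has a typical profile $\sigma$ and $|D|\ge92n/k$. Every typical profile $\sigma'$ satisfies, coordinatewise,
$$\bar p\ge(1-\zeta)e^{-1/10}f_k(\sigma')\ge\tfrac45f_k(\sigma').$$
So each $i\in D$, with her realized values, satisfies condition 1 of Lemma 3.2 at every typical profile.

We prove by backward induction on $t$ that, at $\sigma$,
$$\mu_t(a)\ge10\cdot2^{T-t}. \tag{8}$$
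Assume (8) for all rounds after $t$, which is vacuous when $t=T$. Since $\mu_s(a)=q_s(a)/q_{s-1}(a)$, every typical profile has $\mu_s(a)\ge10e^{-1/5}>8$ for $s>t$. Thus condition 2 also holds at every typical profile.

**Claim.** *For $i\in D$, let $x_i$ be the $q_{t-1}$-mass at $\sigma$ of the alternatives above $a$ in $\pi_i^t$. Then $k_tx_i\le1.11$.*

Suppose the claim fails for $i$. Keep her ballot $\sigma_i$ and draw the other ballots afresh. Consider the deviation that moves $a$ to the top of $\pi_i^t$.

If the profile before the deviation is typical, condition 3 holds. By Lemma 3.2, the deviation then gains at least $k\,v_i(a)/(8\cdot2^Tmn)$.

If the profile is atypical, Lemma 3.3 shows that the deviation loses at most $L\max_bv_i(b)$. Every coordinate of $\bar p$ is at least $1/(2^Tm)$, so
$$L\max_bv_i(b)\le L\cdot2^Tm\,v_i(\bar p)\le\frac{12^Tm}{40n}\,v_i(a).$$

By Lemma 3.4 and the definition of $\zeta$, the expected gain is at least
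$$\frac{v_i(a)}{2^Tmn}\Big(\frac{(1-\zeta)k}8-\frac1{40k}\Big)>0.$$
This contradicts the fact that $\sigma_i$ is a best response, and proves the claim.

Conditions 1 and 2 hold at $\sigma$, so (4) gives $k_tq_{t-1}(a)\le1/16$. By the claim, every $i\in D$ has
$$M_t(\pi_i^t,a)\ge\frac{k_t}{2.11\,(2.11+1/16)}\ge\frac{k_t}{4.6}.$$
Hence $\mu_t(a)\ge\frac12\cdot\frac{92}k\cdot\frac{k_t}{4.6}=10\cdot2^{T-t}$, which proves (8).

Multiplying (8) over all rounds yields
$$q_T(a)\ge\frac{10^T\,2^{T(T-1)/2}}m>\frac{2^{T^2/2}}m\ge1,$$
a contradiction. □

When values and ballots are deterministic, Lemma 3.4 is unnecessary and $n\ge8k_1$ suffices.

# 4 DISTORTION BOUNDS

Table 1 compares the consequences of Theorem 3.5 with the best guarantees of ranking rules.

| Setting | Best rule, sincere voters | Best strategyproof rule | This paper, every equilibrium |
|---|---|---|---|
| $(\varepsilon,\gamma)$-spirited | $\Theta(1/\varepsilon+z/\varepsilon^2)$ | $\Omega(\sqrt m)$ for fixed $\gamma<1$ | $\Theta(1/\varepsilon+z/\varepsilon^2)$ |
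| Unit-sum | $\Theta(\sqrt m)$ | $\Theta(\sqrt{m\log m})$ | $O(\sqrt m)$ |
| Unit-range | $\Theta(\sqrt m)$ | $\Theta(m^{2/3})$ | $O(\sqrt m)$ |
| Proportional fairness | $\Theta(\log m)$ | $\Omega(\sqrt m)$ | $O(\log^2m)$ |

*Table 1. Guarantees in large electorates. The first row and last column are proved here. The other entries are collected in Ebadian et al. [2024, Table 1].*

## 4.1 Upper Bounds

Stability bounds distortion because a public-spirited voter always values a high-welfare alternative. She can value a low-welfare lottery comparably only if she gains a lot from it personally, and few voters can do so at once.

**Lemma 4.1.** *Let $S$ be a set of at least $\varepsilon n$ voters with $\gamma_i\ge\gamma$, let $R>0$, and let $p$ be a lottery. If fewer than $\varepsilon n/2$ voters in $S$ have $v_i(a^*)>R\,v_i(p)$, then*
$$\mathrm{sw}(a^*)\le R\,(1+2z/\varepsilon)\,\mathrm{sw}(p).$$

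*Proof.* By Markov's inequality, at most $\varepsilon n/2$ voters have $u_i(p)>2\,\mathrm{sw}(p)/(\varepsilon n)$. So some $i\in S$ belongs to neither exceptional set. For this voter, (1) gives
$$\gamma_i\frac{\mathrm{sw}(a^*)}n\le v_i(a^*)\le R\,v_i(p)\le R\Big(\frac{2(1-\gamma_i)}\varepsilon+\gamma_i\Big)\frac{\mathrm{sw}(p)}n.$$
Divide by $\gamma_i/n$ and use $(1-\gamma_i)/\gamma_i\le z$. □

**Theorem 4.2.** *Let $k=200/\varepsilon$ and $n\ge N(k,m)$. Every play of $f_k$ in which at least $\varepsilon n$ voters with $\gamma_i\ge\gamma$ best respond has distortion at most*
$$\frac{8000}\varepsilon\Big(1+\frac{2z}\varepsilon\Big).$$
*In particular, $\mathrm{dist}_{\varepsilon,\gamma}(f_k)=O(1/\varepsilon+z/\varepsilon^2)$ simultaneously for all $\gamma$.*

*Proof.* Let $S$ be the set of these voters. By Theorem 3.5, fewer than $100n/k=\varepsilon n/2$ of them have $v_i(a^*)>40k\,v_i(\bar p)$. Apply Lemma 4.1 with $R=40k$. □

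The next two results need no public spirit. They use *mixtures*, in which voters cast a separate ballot for each of several mechanisms and one mechanism is selected at random. Payoffs add across components. A voter who best responds in the mixture therefore best responds in every component.

Following Ebadian et al., call utilities *balanced* if $u_i(b)\le1$ for all $b$ and $\sum_bu_i(b)\ge1$. This includes unit-sum and unit-range utilities.

**Corollary 4.3.** *Suppose voters are selfish and have balanced utilities. If $n\ge N(\sqrt m,m)$, every equilibrium of the equal mixture of $f_{\sqrt m}$ and the uniform lottery has distortion at most $200\sqrt m$.*

*Proof.* Let $\bar p$ be the outcome of the first component, so the mixture has outcome $(\bar p+q_0)/2$. Theorem 3.5 and $\mathrm{sw}(q_0)\ge n/m$ give
$$\mathrm{sw}(a^*)\le40\sqrt m\,\mathrm{sw}(\bar p)+\frac{100n}{\sqrt m}\le100\sqrt m\,\big(\mathrm{sw}(\bar p)+\mathrm{sw}(q_0)\big). \qquad\square$$

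For nonzero value vectors, a lottery $p$ is *$\alpha$-proportionally fair* if $\frac1n\sum_iv_i(a)/v_i(p)\le\alpha$ for every $a$. Such a lottery lies in the $\alpha$-core and approximates the optimal Nash welfare within a factor $\alpha$ [Ebadian et al., 2024].

**Corollary 4.4.** *If $n\ge N(2m,m)$, there is a mechanism whose every equilibrium is $O(\log^2m)$-proportionally fair, for all nonzero, nonnegative value vectors.*

*Proof.* Let $J=\lceil\log_2m\rceil$. Give weight $1/2$ to the uniform lottery and weight $1/(2J)$ to each of $f_2,f_4,\dots,f_{2^J}$. Let $p$ be an equilibrium outcome, fix $a$, and put $R_i=v_i(a)/v_i(p)$.

The uniform component ensures $R_i\le2m$. Theorem 3.5, applied to $f_{2^j}$, shows that fewer than a $100/2^j$ fraction of voters have $R_i>80J2^j$. Integrating these tail bounds gives
$$\frac1n\sum_iR_i\le160J+\sum_{j=1}^J80J2^j\cdot\frac{100}{2^j}=160J+8000J^2. \qquad\square$$

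## 4.2 Lower Bounds

Theorem 4.2 is tight up to a constant factor, whatever ballots a mechanism uses.

**Theorem 4.5.** *For all $\varepsilon,\gamma\in(0,1]$ and $\xi>0$, there is an $m$ such that, for infinitely many $n$, every mechanism $f$ satisfies*
$$\mathrm{dist}_{\varepsilon,\gamma}(f)\ge\max\Big\{\Big\lfloor\frac1\varepsilon\Big\rfloor,\ 1+\frac z{\varepsilon^2}\Big\}-\xi\ \ge\ \frac13\Big(\frac1\varepsilon+\frac z{\varepsilon^2}\Big)-\xi.$$
*The same bound holds for ranking rules with sincere voters.*

*Proof.* We give two constructions. Each assigns every voter a fixed *base vector* in $\{0,1\}^m$. For every choice of $a^*$, it then supplies an instance in which each voter's values are a positive affine transformation of her base vector.

These instances have the same equilibria. They also have the same sincere rankings if ties are broken in a fixed order. Fix an equilibrium or the sincere profile, let $\bar p$ be its outcome, and choose $a^*$ with $\bar p(a^*)\le1/m$. Below, $\eta>0$ is small and unspecified utilities are zero.

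**The bound $\lfloor1/\varepsilon\rfloor$.** Take $m=\lfloor1/\varepsilon\rfloor$, which we may assume is at least 2. Form $m$ equal groups, and give group $c$ the indicator of $c$ as its base vector. Group $a^*$ has public spirit $\gamma$ and utility 1 for $a^*$. Every other group is selfish and has utility $\eta$ for its own alternative.

The alternatives other than $a^*$ have equal welfare, lower than that of $a^*$, so the values have the required form. The distortion is at least $1/(1/m+\eta)$, which tends to $m$ as $\eta\to0$.

**The bound $1+z/\varepsilon^2$.** We may assume $\gamma<1$. Put $\theta=1/z$ and $s=\lceil\varepsilon m\rceil$. For every $s$-element set $A$ of alternatives, create $r$ voters whose base vector is the indicator of $A$. For every alternative $c$, add one *specialist* whose base vector is the indicator of $c$. Define the instance as follows.

- A voter with $a^*\in A$ has public spirit $\gamma$ and utility $\theta$ for each member of $A\setminus\{a^*\}$.
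- A voter with $a^*\notin A$ is selfish and has utility $\eta$ for each member of $A$.
- The specialist for $c\ne a^*$ has public spirit $\gamma$, utility $\theta+\eta$ for $c$, and utility $\theta$ for every other alternative except $a^*$.

By symmetry, all alternatives other than $a^*$ have the same average utility $\omega$. Give the specialist for $a^*$ public spirit $\gamma$ and utility $n(1+\omega)$ for $a^*$. Then $a^*$ has average utility $1+\omega$. At least an $s/m\ge\varepsilon$ fraction of voters have public spirit $\gamma$.

A public-spirited voter's values are proportional to $u_i+\theta\,\mathrm{sw}/n$. For a voter with $a^*\in A$, this equals $\theta(1+\omega)$ on $A$ and $\theta\omega$ elsewhere. For each specialist, it is constant except for a higher entry at her own alternative. So all values have the required form.

At most an $(s/m)^2$ fraction of the sets $A$ contain two given alternatives. Hence
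$$\omega\le\theta(s/m)^2+\theta m/n+\eta.$$
The distortion is at least $(1+\omega)/(\omega+1/m)$, which is decreasing in $\omega$. Letting $r\to\infty$, $\eta\to0$ and then $m\to\infty$ gives the bound $1+1/(\theta\varepsilon^2)$. □

It is essential that the knockout lottery allows misreporting. Call a ranking rule *strategyproof* if a voter's true ranking always maximizes her expected value, for all values consistent with that ranking.

**Proposition 4.6.** *Let $\gamma\in(0,1)$ and $n\ge m$. Even if all voters have public spirit $\gamma$, every strategyproof ranking rule has distortion at least $\sqrt m/(2+3/z)$ under sincere voting.*

*Proof.* Averaging over relabelings of voters and alternatives preserves strategyproofness and does not increase worst-case distortion. We may therefore assume that the rule is anonymous and neutral. By Barberà [1978], it is then a mixture of two kinds of rule:

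- One selects a random voter and returns her $j$-th choice with probability $s_j$, where $s_1\ge\dots\ge s_m$. Thus $s_j\le1/j$.
- The other draws a uniformly random pair of alternatives and returns one of them. It gives each alternative probability at most $2/m$.

Put $\theta=1/z$. We may assume $3\theta<\sqrt m$, since otherwise the claim is trivial. Let $j=\lfloor\sqrt m\rfloor$. Voter 1 has utility $n$ for $a^*$. Each other voter has utility $\theta$ for $j$ alternatives different from $a^*$, with these sets spread as evenly as possible. All remaining utilities are zero.

Each alternative belongs to at most $\lceil(n-1)j/(m-1)\rceil\le3n/\sqrt m$ of these sets. So $a^*$ has average utility 1, and every other alternative has average utility at most $3\theta/\sqrt m<1$. All voters except voter 1 therefore rank $a^*$ in position $j+1$.

The rule selects $a^*$ with probability at most $\max\{1/n+1/(j+1),\,2/m\}\le2/\sqrt m$. Its expected average utility is at most $(2+3\theta)/\sqrt m$. □

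# 5 ROBUSTNESS OF DISTORTION BOUNDS

## 5.1 Robustness to Adversarial and Sincere Voters

Theorem 4.2 requires only the public-spirited voters to best respond. The others may use any independent strategies, including fixed ballots chosen jointly to sabotage the election.

The public-spirited voters may also be sincere, meaning that every ranking they submit agrees with their values. To accommodate them, we use the following theorem of Cheng et al. [2020]. For every ranking profile and integer $\ell\ge1$, there is a random nonempty set $X$ of at most $\ell$ alternatives such that, for each $a$, the expected number of voters ranking $a$ above all of $X$ is at most $n/\ell$. Let $g_\ell$ be the rule that returns a uniformly random member of $X$.

**Proposition 5.1.** *Let $k=400/\varepsilon$, $\ell=\lceil9/\varepsilon\rceil$ and $n\ge N(k,m)$. Consider a play of the equal mixture of $f_k$ and $g_\ell$. If at least $\varepsilon n$ voters have $\gamma_i\ge\gamma$ and each of them is sincere or best responds, the distortion is $O(1/\varepsilon+z/\varepsilon^2)$.*

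*Proof.* If at least $\varepsilon n/2$ of these voters best respond, apply Theorem 4.2 with $\varepsilon/2$ to the first component.

Otherwise at least $\varepsilon n/2$ are sincere. Fix a realized profile, and let $p$ be the outcome of $g_\ell$. Suppose a sincere voter has $v_i(a^*)>2\ell\,v_i(p)$. The alternatives she ranks at or above $a^*$ then have $p$-mass less than $1/(2\ell)$. Since $\Pr[b\in X]\le\ell\,p(b)$, she ranks $a^*$ above all of $X$ with probability greater than $1/2$.

There are thus at most $2n/\ell<\varepsilon n/4$ such voters. Apply Lemma 4.1 with $\varepsilon/2$ and $R=2\ell$, and average over profiles. In either case, mixing costs a factor of 2. □

## 5.2 Robustness to Private Information

Now let the types $(u_i,\gamma_i)$ be private, independent and finitely supported. Voters know the distributions, but the mechanism does not. In (1), read $\mathrm{sw}(b)$ as the expected welfare $\sum_i\mathbb E\,u_i(b)$.

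**Proposition 5.2.** *Let $k=200/\varepsilon$ and $n\ge N(k,m)$. Suppose the expected number of voters with $\gamma_i\ge\gamma$ is at least $\varepsilon n$. Then every Bayes–Nash equilibrium of $f_k$ satisfies*
$$\max_b\mathrm{sw}(b)\le O\Big(\frac1\varepsilon+\frac z{\varepsilon^2}\Big)\cdot\mathbb E\sum_iu_i(f_k(\sigma)).$$

*Proof.* Repeat the proof of Lemma 4.1 with $p=\bar p$, using expected numbers of voters. By Theorem 3.5, the first exceptional set has expected size less than $\varepsilon n/2$. By Markov's inequality, the second has expected size at most $\varepsilon n/2$. So some type with $\gamma_i\ge\gamma$ lies in neither, and
$$\max_b\mathrm{sw}(b)\le40k(1+2z/\varepsilon)\,\mathrm{sw}(\bar p).$$

It remains to account for the dependence between a voter's utilities and her ballot. Replace her ballot by an independent copy. Lemma 3.3 gives $\mathbb E\,u_i(f_k(\sigma))\ge e^{-L}\,\mathbb E\,u_i(\bar p)$. Summing over $i$ and using $L\le1/40$ completes the proof. □

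# 6 DISCUSSION

The welfare benefit of public spirit requires neither a public-spirited majority nor sincere voting. More generally, the losses in Table 1 that come with strategyproofness are not forced by strategic behavior itself. A mechanism can let voters manipulate and still ensure that every equilibrium is good.

These are asymptotic results. The constants are large and have not been optimized. The knockout lottery is randomized, asks for several rankings, and depends on the assumed size of the public-spirited group.

## 6.1 Future Work

**Small electorates.** For fixed $\varepsilon$, our proof needs $n\ge2^{C\sqrt{\log m}}$ for a constant $C$. We do not know whether constant equilibrium distortion is possible for all $n$ and $m$.

**Correlation.** Lemma 3.4 uses independence. It does not cover correlated equilibria, correlated private values, or adversaries who share secret randomness.

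**Sharper guarantees.** For proportional fairness, a factor of $\log m$ separates our bound from the optimum for sincere rankings. For distortion, it remains open whether strategic voting must cost any constant factor at all.
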